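\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Bo}{\mathcal{B}(\Omega)}
\newcommand{\mm}{\mathfrak{m}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the reproducing kernel thesis]{A Short Proof of the Reproducing Kernel Thesis on Bergman-type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Mitkovski--Wick reproducing kernel thesis on Bergman-type spaces, including the essential norm estimate, under the original hypotheses. One pointwise inequality for $\abs{\ip{Tk_z}{k_w}}$ yields boundedness, localization and the compactness criterion.
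\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the reproducing kernel thesis (RKT) of Mitkovski and Wick \cite{MW}. They consider an operator $T$ on a Bergman-type space for which the functions $U_zTk_z$ and $U_zT^*k_z$ stay bounded in $L^p$ for some $p>\frac{4-\kappa}{2-\kappa}$. Here $k_z$ is the normalized reproducing kernel, $U_z$ is a translation operator, and $\kappa$ is a constant of the space. Such an operator is bounded \cite[Theorem 3.1]{MW}. Their main theorem \cite[Theorem 4.3]{MW} says that its essential norm is comparable to the size of its translates at infinity, and that it is compact whenever $\norm{Tk_z}\to0$. We prove all of this from the axioms, using only elementary Hilbert space theory and Schur's test.

Hypotheses of this type go back to Axler and Zheng \cite{AZ} and to Miao and Zheng \cite{MZ} on the disc. The use of coverings to estimate essential norms is due to Su\'arez \cite{Sua}. The proof in \cite{MW} applies a weighted Schur test to the kernel of $T$, and verifies it by H\"older's inequality and a transformed Rudin--Forelli estimate. This is done once for boundedness and again, with an additional exponent, for the off-diagonal tails. Then $T$ is approximated by a series of compact blocks, and a test function is built from a weak-$*$ limit of measures. The scheme was extended to vector-valued spaces by Rahm \cite{Rahm}, and recently adapted to the Siegel upper half-space by Li, Liu and Si \cite{LLS}, who use weak limits of functions in place of measures. The more general theories of weakly localized operators \cite{IMW,BM} and band-dominated operators \cite{HS} take off-diagonal decay as a hypothesis, so they do not replace the first half of this argument. Moreover, the essential norm bounds in \cite{IMW,BM} have constants that depend on $T$. For sums of products of Toeplitz operators on the ball, there is also a Riesz--Kolmogorov approach to compactness \cite{MSWW}.

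Our starting point is different. Put $c(z,w)=\abs{\ip{k_z}{k_w}}$ and $t(z,w)=\abs{\ip{Tk_z}{k_w}}$. The hypothesis on $T$ says exactly that the kernel $t^pc^{2-p}$ has bounded row and column integrals. The Rudin--Forelli estimates say that $c^a$ is the kernel of a bounded operator when $a>\kappa/2$. Since $t$ is a weighted geometric mean of $t^pc^{2-p}$ and $c^{(p-2)/(p-1)}$, we obtain
\begin{equation}\label{key}
t\le c^{\ep}\left(t^pc^{2-p}+c^a\right)\qquad\text{for some }\ep>0,
\end{equation}
as soon as $\frac\kappa2<a<\frac{p-2}{p-1}$. Such an $a$ exists precisely in the stated range of $p$. Boundedness, off-diagonal decay and the compactness criterion can all be read off from \eqref{key}, and no weighted integral of the kernel of $T$ has to be estimated. For the essential norm we keep the covering idea of \cite{Sua,MW}, but apply it to $T^*$. The test function is then simply a weak limit of vectors $U_{z_n}T^*f_n$, and neither the series of compact blocks nor an integral representation of the test function is needed.

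The closest precedent we know for \eqref{key} is the bound $t\lesssim c^{1-2/p}$, which comes from point evaluation. It is used by Wang, Cao and Zhu \cite{WCZ} on the Fock space, where it suffices for all $p>2$, and in \cite{LRZ} on the disc. Combined with the Rudin--Forelli estimates, however, it reaches only $p>\frac{4}{2-\kappa}$, which on the disc is $p>4$ instead of $p>3$.

Section~\ref{spaces} recalls the setting and proves three elementary lemmas. Section~\ref{bounded} contains \eqref{key} and the RKT for boundedness. The main theorem is proved in Section~\ref{compact}.

\section{Bergman-type spaces}\label{spaces}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the space (and on $p$, when $L^p$ norms appear), and $A\simeq B$ if $A\lesssim B\lesssim A$. The following are the axioms of \cite{MW} for a \emph{Bergman-type space} $\Bo$.

\begin{itemize}
\item[A.1] $\Om\subset\mathbb{C}^n$ is a domain containing $0$. Each $z\in\Om$ comes with an involutive automorphism $\vp_z$ of $\Om$ such that $\vp_z(0)=z$.

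\item[A.2] $\Om$ carries a separable metric $d$ whose closed balls $D(z,\rho)$ are compact, and $d(\vp_z(u),\vp_z(v))\simeq d(u,v)$.

\item[A.3] $\sigma$ is a finite Borel measure on $\Om$, and the holomorphic functions in $L^2(\sigma)$ form a reproducing kernel Hilbert space $\Bo$. Its kernels are $K_z$, and $k_z=K_z/\norm{K_z}$. The function $z\mapsto\norm{K_z}$ is $d$-continuous.

\item[A.4] The measure $d\la(z)=\norm{K_z}^2d\sigma(z)$ satisfies $\la(\vp_z(E))\simeq\la(E)$ for Borel sets $E$.

\item[A.5] $c(z,w):=\abs{\ip{k_z}{k_w}}\simeq\norm{K_{\vp_z(w)}}^{-1}$.

\item[A.6] There is $\kappa\in[0,2)$ such that
\[
\sup_{z\in\Om}\int_\Om\frac{\abs{\ip{K_z}{K_w}}^{\frac{r+s}{2}}}{\norm{K_z}^s\norm{K_w}^r}\,d\la(w)<\infty
\]
for all $r>\kappa>s>0$ if $\kappa>0$, and for all $r=s>0$ if $\kappa=0$.

\item[A.7] $\norm{K_z}\to\infty$ as $d(z,0)\to\infty$.

\item[A.8] There is an integer $N$ with the following property. For every $R>0$ there is a Borel partition $\{F_j\}$ of $\Om$ with $\sup_j\operatorname{diam}F_j<\infty$ such that no point lies in more than $N$ of the sets $G_j=\{z:d(z,F_j)\le R\}$.
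\end{itemize}

As in \cite{MW}, it is understood that the constants are uniform in $z$, that $d$ is unbounded, and that $d$-open sets are Borel. The partition in A.8 is countable, by separability and the overlap bound. We abbreviate $d(z,0)\to\infty$ to $z\to\infty$. Unmarked norms and inner products of functions are those of $L^2(\sigma)$, and $P$ is the orthogonal projection onto $\Bo$.

Since $\vp_z$ interchanges $0$ and $z$, A.2 gives
\begin{equation}\label{metric}
d(\vp_z(w),0)\simeq d(w,z),\qquad d(\vp_z(w),z)\simeq d(w,0).
\end{equation}

\subsection{Integral Operators on Bergman-type Spaces}

For $f\in\Bo$ let $\hat f(w)=\ip{f}{k_w}=f(w)/\norm{K_w}$. By the definition of $\la$,
\begin{equation}\label{parseval}
\ip{1_Ef}{g}=\int_E\hat f\,\overline{\hat g}\,d\la\qquad(f,g\in\Bo,\ E\text{ Borel}).
\end{equation}

We identify a measurable kernel $L\ge0$ on $\Om\times\Om$ with the operator $Lg(z)=\int L(z,w)g(w)\,d\la(w)$, and write $\norm{L}_\la$ for its norm on $L^2(\la)$. This norm is monotone in $L$ and is unchanged by transposition. Schur's test \cite[Theorem 3.6]{Zhu} states that $\norm{L}_\la\le C$ whenever a positive measurable function $h$ satisfies
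\[
\int L(z,w)h(w)\,d\la(w)\le Ch(z),\qquad \int L(z,w)h(z)\,d\la(z)\le Ch(w)
\]
for all $z$ and $w$.

\begin{lm}\label{ca}
If $a>\kappa/2$, then $\norm{c^a}_\la<\infty$. Also,
\[
\delta(R):=\sup\{c(z,w):d(z,w)>R\}\to0\quad\text{as }R\to\infty.
\]
\end{lm}

\begin{proof}
Choose $r,s$ as in A.6 with $r+s=2a$; any small $s>0$ works if $\kappa>0$, and $r=s=a$ works if $\kappa=0$. The integrand in A.6 is then $c(z,w)^ah(w)/h(z)$ with $h(z)=\norm{K_z}^{(s-r)/2}$. Since $c$ is symmetric, Schur's test applies. The second claim follows from A.5, A.7 and \eqref{metric}.
\end{proof}

For an operator $S$ on $\Bo$, let $1_ES$ denote the operator $f\mapsto1_E\cdot Sf$ from $\Bo$ to $L^2(\sigma)$. The essential norm $\norm{S}_e$ is the distance from $S$ to the compact operators.

\begin{lm}\label{ball}
For every ball $B$, the map $f\mapsto1_Bf$ is compact from $\Bo$ to $L^2(\sigma)$. Consequently $\norm{T}_e\le\norm{1_{B^c}T^*}$ for every bounded operator $T$ on $\Bo$.
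\end{lm}

\begin{proof}
For an orthonormal basis $\{e_n\}$ of $\Bo$ we have $\sum_n\norm{1_Be_n}^2=\int_B\norm{K_z}^2d\sigma(z)$. This is finite by A.2 and A.3, so the map is Hilbert--Schmidt. Now use $\norm{T}_e=\norm{T^*}_e$ and $T^*=P1_BT^*+P1_{B^c}T^*$.
\end{proof}

\subsection{Translation Operators on Bergman-type Spaces}

For $f\in\Bo$ set $U_zf=(f\circ\vp_z)\,k_z$.

\begin{lm}\label{change}
For $f\in\Bo$, $1\le p<\infty$ and every Borel set $E$,
\[
\int_E\abs{U_zf}^pd\sigma\simeq\int_{\vp_z(E)}|\hat f(w)|^p\,c(z,w)^{2-p}\,d\la(w).
\]
In particular, $\norm{1_EU_zf}\simeq\norm{1_{\vp_z(E)}f}$ and $\norm{U_zf}\simeq\norm{f}$.
\end{lm}

\begin{proof}
Let $w=\vp_z(u)$. By A.5, $c(z,u)\simeq\norm{K_w}^{-1}$ and $\norm{K_u}\simeq c(z,w)^{-1}$. Hence
\[
\abs{U_zf(u)}=\abs{f(w)}c(z,u)\norm{K_u}\simeq\frac{|\hat f(w)|}{c(z,w)},\qquad d\sigma(u)\simeq c(z,w)^2d\la(u).
\]
By A.4 we may change variables from $u$ to $w$. For the last assertions take $p=2$ and use \eqref{parseval}.
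\end{proof}

Thus the $U_z$ are uniformly bounded operators on $\Bo$. The translates of a bounded operator $T$ are $T^z=U_zTU_z^*$, and they satisfy $\norm{T^zf}\simeq\norm{TU_z^*f}$.

\section{Reproducing kernel thesis for boundedness}\label{bounded}

The following is \cite[Theorem 3.1]{MW}.

\begin{thm}\label{RKT}
Let $T$ and $T^*$ be linear maps from the span of the kernels $k_z$ into $\Bo$, with $\ip{Tk_z}{k_w}=\ip{k_z}{T^*k_w}$ for all $z,w$. Suppose that for some $p>\frac{4-\kappa}{2-\kappa}$,
\begin{equation}\label{hyp}
\sup_{z\in\Om}\norm{U_zTk_z}_{L^p(\sigma)}<\infty,\qquad\sup_{z\in\Om}\norm{U_zT^*k_z}_{L^p(\sigma)}<\infty.
\end{equation}
Then $T$ has a bounded extension to $\Bo$.
\end{thm}

From now on we write
\[
t(z,w)=\abs{\ip{Tk_z}{k_w}}=\abs{\ip{T^*k_w}{k_z}}.
\]
This kernel is Borel, because $\ip{TK_z}{K_w}$ is continuous in each variable. The next proposition is the only place where \eqref{hyp} is used.

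\begin{prop}\label{dom}
Under the hypotheses of Theorem~\ref{RKT}, there are $\ep,\theta>0$ and a kernel $H\ge0$ with $\norm{H}_\la<\infty$ such that, for all $z,w\in\Om$,
\begin{align}
t(z,w)&\le c(z,w)^\ep H(z,w),\label{dom1}\\
t(z,w)&\le\norm{Tk_z}^\theta H(z,w).\label{dom2}
\end{align}
\end{prop}

\begin{proof}
The condition on $p$ says that $\frac\kappa2<\frac{p-2}{p-1}$. Fix $a$ strictly between these two numbers, so that $p-2=a(p-1)+\ep p$ with $\ep>0$. Put
\[
Q=t^pc^{2-p},\qquad H=Q+c^a.
\]
Lemma~\ref{change}, applied to $Tk_z$ and to $T^*k_w$, gives
\begin{align*}
\int Q(z,w)\,d\la(w)&\simeq\norm{U_zTk_z}_{L^p(\sigma)}^p,\\
\int Q(z,w)\,d\la(z)&\simeq\norm{U_wT^*k_w}_{L^p(\sigma)}^p.
\end{align*}
So $\norm{Q}_\la<\infty$ by Schur's test with $h=1$, and $\norm{H}_\la<\infty$ by Lemma~\ref{ca}. Now
\[
t^p=Q\,(c^a)^{p-1}c^{\ep p}\le H^pc^{\ep p},
\]
which is \eqref{dom1}. Since $c\le H^{1/a}$, it follows that $t\le H^{1+\ep/a}$. Equivalently, $t\le t^\theta H$ with $\theta=\ep/(a+\ep)$. As $t(z,w)\le\norm{Tk_z}$, this gives \eqref{dom2}.
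\end{proof}

\begin{proof}[Proof of Theorem~\ref{RKT}]
For $f$ in the span of the kernels, \eqref{parseval} gives
\[
|\widehat{Tf}(w)|=\abs{\ip{f}{T^*k_w}}\le\int t(z,w)|\hat f(z)|\,d\la(z).
\]
Since $c\le1$, we have $t\le H$ by \eqref{dom1}. Hence $\norm{Tf}\le\norm{H}_\la\norm{f}$, and the span is dense.
\end{proof}

We keep the name $T$ for the extension. Its adjoint extends the given map $T^*$.

\section{Reproducing kernel thesis for compactness}\label{compact}

For a bounded operator $T$ on $\Bo$ let
\[
\mm(T)=\sup_{\norm{f}\le1}\limsup_{z\to\infty}\norm{T^zf}.
\]
We can now state the main theorem, \cite[Theorem 4.3]{MW}.

\begin{thm}\label{RKTC}
Let $T$ be an operator on $\Bo$ satisfying \eqref{hyp} for some $p>\frac{4-\kappa}{2-\kappa}$. Then:
\begin{itemize}
\item[(a)] $\norm{T}_e\simeq\mm(T)$, with constants independent of $T$ and $p$;
\item[(b)] $T$ is compact if $\norm{Tk_z}\to0$ as $z\to\infty$.
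\end{itemize}
\end{thm}

Part (b) will follow at once from \eqref{dom2} by cutting off a ball, as in \cite{AZ,MZ}. For part (a) we need two estimates that hold for every bounded operator. The first bounds $T^*$ on distant balls, with a constant independent of the radius. It rests on the fact that compact operators improve weak convergence to norm convergence, a standard device in the theory of limit operators (compare \cite{HS,LLS}).

\begin{prop}\label{local}
If $T$ is bounded, then for every $\rho\ge0$,
\[
\limsup_{z\to\infty}\norm{1_{D(z,\rho)}T^*}\lesssim\mm(T).
\]
\end{prop}

\begin{proof}
Let $\ell$ be the left side. Choose $z_n\to\infty$ and unit vectors $f_n\in\Bo$ with $\norm{1_{D(z_n,\rho)}T^*f_n}\to\ell$. The sequence $u_n=U_{z_n}T^*f_n$ is bounded, so we may assume that it converges weakly to some $u\in\Bo$. By \eqref{metric} there is a ball $B$ with $D(z,\rho)\subset\vp_z(B)$ for all $z$. Lemmas~\ref{change} and~\ref{ball} then give
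\[
\ell\lesssim\lim_n\norm{1_Bu_n}=\norm{1_Bu}\le\norm{u}.
\]
On the other hand,
\[
\norm{u}^2=\lim_n\ip{u_n}{u}=\lim_n\ip{f_n}{TU_{z_n}^*u}\le\limsup_n\norm{TU_{z_n}^*u}\lesssim\mm(T)\norm{u}.
\]
Hence $\ell\lesssim\mm(T)$.
\end{proof}

The second estimate passes from balls to arbitrary sets. It is the covering argument of \cite{Sua,MW}, written as a single inequality. Let $t_R=t\,1_{\{d(z,w)>R\}}$.

\begin{prop}\label{patch}
Let $T$ be bounded. For every $R>0$ there is $\rho<\infty$ such that, for every Borel set $E$,
\[
\norm{1_ET^*}\le\norm{t_R}_\la+\sqrt N\,\sup_{z\in E}\norm{1_{D(z,\rho)}T^*}.
\]
\end{prop}

\begin{proof}
Take $F_j$ and $G_j$ from A.8, and let $\rho=\sup_j\operatorname{diam}F_j$. Given $f\in\Bo$, put $f_j=P(1_{G_j}f)$. Then $\sum_j\norm{f_j}^2\le N\norm{f}^2$. If $z\in F_j$, then $d(z,w)>R$ for all $w\notin G_j$, so \eqref{parseval} gives
\[
\bigl|\widehat{T^*f}(z)-\widehat{T^*f_j}(z)\bigr|=\bigl|\langle1_{G_j^c}f,Tk_z\rangle\bigr|\le\int t_R(z,w)|\hat f(w)|\,d\la(w).
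\]
Taking $L^2(\la)$ norms over $E=\bigcup_j(E\cap F_j)$, we obtain
\[
\norm{1_ET^*f}\le\norm{t_R}_\la\norm{f}+\Bigl(\sum_j\norm{1_{E\cap F_j}T^*f_j}^2\Bigr)^{1/2}.
\]
Each nonempty $E\cap F_j$ lies in a ball $D(z,\rho)$ with $z\in E$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RKTC}]
By Theorem~\ref{RKT}, $T$ is bounded. Let $\ep$, $\theta$ and $H$ be as in Proposition~\ref{dom}.

(a) Apply Proposition~\ref{patch} with $E=B^c$, and let the ball $B$ increase to $\Om$. By Lemma~\ref{ball} and Proposition~\ref{local}, there is a constant $C$, depending only on the space, such that
\begin{equation}\label{upper}
\norm{T}_e\le\norm{t_R}_\la+C\,\mm(T)\qquad\text{for every }R>0.
\end{equation}
By \eqref{dom1} and Lemma~\ref{ca}, $\norm{t_R}_\la\le\delta(R)^\ep\norm{H}_\la\to0$ as $R\to\infty$. Thus $\norm{T}_e\le C\,\mm(T)$.

The reverse inequality holds for every bounded $T$. For $f,g\in\Bo$ and a ball $B$, Lemma~\ref{change} gives
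\[
\abs{\ip{U_z^*f}{g}}=\abs{\ip{f}{U_zg}}\lesssim\norm{f}\norm{1_{\vp_z(B)}g}+\norm{1_{B^c}f}\norm{g}.
\]
The second term is small if $B$ is large. For fixed $B$ the first term tends to $0$ as $z\to\infty$, because by \eqref{metric} the set $\vp_z(B)$ stays within a fixed distance of $z$. So $U_z^*f\to0$ weakly. For every compact operator $A$ it follows that
\[
\limsup_{z\to\infty}\norm{TU_z^*f}=\limsup_{z\to\infty}\norm{(T-A)U_z^*f}\lesssim\norm{T-A}\norm{f}.
\]
Hence $\mm(T)\lesssim\norm{T}_e$.

(b) By \eqref{parseval} and \eqref{dom2},
\[
|\widehat{T^*f}(z)|=\abs{\ip{f}{Tk_z}}\le\norm{Tk_z}^\theta\int H(z,w)|\hat f(w)|\,d\la(w).
\]
Therefore $\norm{1_{B^c}T^*}\le\norm{H}_\la\sup_{z\notin B}\norm{Tk_z}^\theta$ for every ball $B$. Lemma~\ref{ball} now gives
\begin{equation}\label{holder}
\norm{T}_e\le\norm{H}_\la\,\limsup_{z\to\infty}\norm{Tk_z}^\theta,
\end{equation}
which proves (b).
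\end{proof}

The same estimates apply to the Toeplitz algebra, the norm closure of the finite sums of finite products of operators $T_uf=P(uf)$ with $u\in L^\infty(\sigma)$. The next result is \cite[Corollary 4.5]{MW} without the additional assumptions made there, namely that $\kappa>0$ and that the relations $\simeq$ in the axioms are equalities. Products are handled as in \cite{IMW,BM}.

\begin{cor}
On any Bergman-type space, conclusions \textup{(a)} and \textup{(b)} of Theorem~\ref{RKTC} hold for every $T$ in the Toeplitz algebra.
\end{cor}

\begin{proof}
Choose $a\in(\kappa/2,1)$ and put $c_R=c\,1_{\{d>R\}}$. By Lemma~\ref{ca}, $\norm{c}_\la<\infty$ and $\norm{c_R}_\la\le\delta(R)^{1-a}\norm{c^a}_\la\to0$.

Let $T=T_{u_1}\cdots T_{u_m}$ with $\norm{u_i}_\infty\le1$. Since $|\widehat{T_{u_i}f}(w)|\le\int c(x,w)|\hat f(x)|\,d\la(x)$, we have
\[
t(z,w)\le\int_{\Om^m}c(z,x_1)c(x_1,x_2)\cdots c(x_m,w)\,d\la(x_1)\cdots d\la(x_m).
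\]
If $d(z,w)>(m+1)R$, then one of the $m+1$ steps from $z$ to $w$ is longer than $R$. Hence
\[
\norm{t_{(m+1)R}}_\la\le(m+1)\norm{c}_\la^m\norm{c_R}_\la\to0.
\]
The property $\norm{t_R}_\la\to0$ passes to linear combinations, and \eqref{upper} holds for all bounded operators. So (a) holds for finite sums of finite products. It extends to their closure, since both sides are norm continuous and the constants do not depend on $T$.

For (b), note that $U_z^*K_w=\overline{k_z(w)}K_{\vp_z(w)}$. By A.5 and \eqref{metric}, $\norm{T^zk_w}\simeq\norm{Tk_{\vp_z(w)}}\to0$ as $z\to\infty$, for each fixed $w$. The $T^z$ are uniformly bounded and the kernels span a dense subspace, so $\mm(T)=0$. Now apply (a).
\end{proof}

\begin{rem}
Axiom A.6 enters only through the bound $\norm{c^a}_\la<\infty$. The proofs of Theorem~\ref{RKT}, of Theorem~\ref{RKTC}(b) and of its quantitative form \eqref{holder} use neither A.7 nor A.8. Our proof of the upper bound in Theorem~\ref{RKTC}(a) does use both.
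\end{rem}

\end{document}
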